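\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}

\title{The sharp detection boundary for a sparse submatrix:\\ a proof without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $N\times M$ matrix of independent Gaussian variables with unit variance is
observed. Either all means vanish, or they are at least $a>0$ on an unknown
$n\times m$ submatrix and vanish elsewhere. Butucea and Ingster found the sharp
detection boundary for this problem by a truncated second moment argument. We give
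a short proof of their theorem which uses instead the moment of order $1+\theta$ of
the likelihood ratio itself. After conditioning on the entries of the submatrix,
the lower bound reduces to a binomial expansion and a geometric series. The
resulting inequality is non-asymptotic and needs less balance between rows and
columns. The same proof covers exponential families and two-sided alternatives.
\end{abstract}

\noindent\emph{Keywords:} fractional moments; likelihood ratio; minimax testing;
sharp detection boundary; sparse submatrix.

\section{Introduction}

The data are the entries of an $N\times M$ matrix,
\[
Y_{ij}=s_{ij}+\xi_{ij},\qquad i=1,\ldots,N,\quad j=1,\ldots,M,
\]
with independent $\CN(0,1)$ errors $\xi_{ij}$ and an unknown mean $S=\{s_{ij}\}$.
Write $\CC_{nm}$ for the family of products $C=A\times B$ of a set $A$ of $n$ rows
and a set $B$ of $m$ columns. It has $G_{nm}=\binom Nn\binom Mm$ members. Given
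$a>0$, we test $H_0\colon S=0$ against
\[
H_1\colon\quad\mbox{for some } C\in\CC_{nm},\quad
s_{ij}\ge a\mbox{ on }C\quad\mbox{and}\quad s_{ij}=0\mbox{ outside }C.
\]
Let $\CS_{nm,a}$ be the set of means allowed by $H_1$. A test $\psi$, that is, a
statistic with values in $[0,1]$, has error probabilities
\[
\alpha(\psi)=E_0\psi,\qquad \beta_{nm,a}(\psi)=\sup_{S\in\CS_{nm,a}}E_S(1-\psi)
\]
and risk $\gamma_{nm,a}(\psi)=\alpha(\psi)+\beta_{nm,a}(\psi)$. The two minimax
risks are
\[
\gamma_{nm,a}=\inf_\psi\gamma_{nm,a}(\psi),\qquad
\beta_{nm,a,\alpha}=\inf_{\psi:\,\alpha(\psi)\le\alpha}\beta_{nm,a}(\psi).
\]

Butucea and Ingster \cite{BI} located the values of $a$ at which $\gamma_{nm,a}$
passes from $1$ to $0$. Their upper bounds take a few lines, and the difficulty is
in the lower bounds. There one must show that the likelihood ratio $L_\pi$ of a
uniformly placed submatrix is close to $1$. Its second moment is an exponential
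moment of the overlap of two random submatrices, see Addario-Berry
\textit{et al.}~\cite{ABDL}. In the sparse case this moment blows up when $a^2$
passes half of its critical value. For this reason, the likelihood ratio is
truncated in \cite{BI} by constraints on all large submatrices of the planted one.
Their proof checks that the truncation is negligible under both hypotheses, derives
three bounds on the truncated mixed moments, and treats five ranges of overlaps.

Truncation, or conditioning on a likely event, is also the route to sharp constants
in Arias-Castro and Verzelen \cite{ACV} for graphs, and in Perry, Wein and Bandeira
\cite{PWB} for spiked tensors. Goswami and Mukherjee \cite{GM} recently used
truncated likelihood ratios to find how fast the risk in our problem tends to $0$
or $1$. Knight and Chhor \cite{KC} work with the untruncated second moment and
obtain the separation rate for all $N,M,n,m$, up to constant factors. We know of no
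earlier proof of the sharp constant of \cite{BI} that avoids truncation.

Our proof bounds $E_0L_\pi^{1+\theta}$ for a small $\theta>0$. This is the moment of
order $\theta$ under the alternative, and $x\mapsto x^\theta$ is concave and
subadditive. Concavity lets us average out the entries outside the planted
submatrix, and subadditivity lets us treat the large overlaps one at a time. This
device is borrowed from branching processes. It is how Hardy and Harris \cite{HH}
prove $L^p$ convergence of additive martingales, building on the change of measure
of Lyons, Pemantle and Peres \cite{LPP}. Similar conditioning is used by Birkner
\cite{Bir} for directed polymers and by Hayashi \cite{Hay} for channel
resolvability. From \cite{BI} we keep the uniform prior, the cut of the overlap at
$a^{-2}$ rows with the estimate below the cut, and the elementary inequality
\eqref{energy}. All of these are proved again here. The new point is that, with a
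fractional moment, everything above the cut is one geometric series.

Section~\ref{main} states the detection boundary and the non-asymptotic inequality
behind it. Section~\ref{ext} extends the lower bounds to other laws.
Section~\ref{proof} contains the whole proof of the lower bounds; it uses only
Jensen's and Pinsker's inequalities. The upper bounds and the complements are
proved in the Appendix.

\section{Main results}\label{main}

Put
\[
p=\frac nN,\qquad q=\frac mM,\qquad \lambda=a^2nmpq,\qquad
\Lambda=n\log(p^{-1})+m\log(q^{-1}).
\]
In asymptotic statements $n$, $m$ and $a$ depend on $N$ and $M$, and
\begin{equation}\label{asym}
N,M,n,m\to\infty,\qquad p\to0,\qquad q\to0.
\end{equation}
We write $x\asymp y$ when $x/y$ stays bounded away from $0$ and $\infty$.
Theorems~\ref{TU} and~\ref{TL} below are Theorems~2.1 and~2.2 of \cite{BI}.

\subsection{Test procedure and upper bounds}

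Let $\psi^*$ be the test which rejects $H_0$ when $t_{\rm lin}>H$ or
$t_{\max}>T_{nm}$, where
\[
t_{\rm lin}=\frac1{\sqrt{NM}}\sum_{i,j}Y_{ij},\qquad
t_{\max}=\max_{C\in\CC_{nm}}\frac1{\sqrt{nm}}\sum_{(i,j)\in C}Y_{ij},\qquad
T_{nm}=\sqrt{2\log G_{nm}}.
\]

\begin{theorem}[Upper bounds]\label{TU}
Under \eqref{asym}, let $H\to\infty$. Then $\gamma_{nm,a}(\psi^*)\to0$ in each of
the following cases:
\begin{itemize}
\item[\rm(i)] $\lambda\to\infty$ and $H\le c\sqrt\lambda$ for a constant $c<1$;
\item[\rm(ii)] $\liminf a^2nm/(2\Lambda)>1$.
\end{itemize}
\end{theorem}

The proof, which is that of \cite{BI}, is recalled in Appendix~\ref{AU}.

\subsection{Lower bounds}

\begin{theorem}[Lower bounds]\label{TL}
Let the sizes satisfy \eqref{asym},
\begin{equation}\label{loglog}
\log\log(p^{-1})=o\bigl(\log(q^{-1})\bigr),\qquad
\log\log(q^{-1})=o\bigl(\log(p^{-1})\bigr)
\end{equation}
and
\begin{equation}\label{bal}
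n\log(p^{-1})\asymp m\log(q^{-1}).
\end{equation}
If
\begin{equation}\label{weak}
\lambda\to0\qquad\mbox{and}\qquad\limsup\frac{a^2nm}{2\Lambda}<1,
\end{equation}
then $\gamma_{nm,a}\to1$ and $\beta_{nm,a,\alpha}\to1-\alpha$ for every
$\alpha\in(0,1)$.
\end{theorem}

We obtain it from an inequality for matrices of fixed size.

\begin{proposition}\label{P}
Let $1\le n\le N$, $1\le m\le M$, $a>0$ and $0<\theta<1$. Put
\[
u=e\,a^2n\,p^{\theta^2},\qquad v=e\,a^2m\,q^{\theta^2},\qquad
r=\lfloor a^{-2}\rfloor+1,
\]
and suppose that
\begin{equation}\label{hyp}
(1+\theta)a^2nm\le2(1-\theta)\Lambda,\qquad u\le\tfrac12,\qquad v\le\tfrac12.
\end{equation}
Then $\gamma_{nm,a}\ge1-\varepsilon$, where
\begin{equation}\label{eps}
\varepsilon=\Bigl(e^{4\lambda}-1+\frac2\theta\,(uv)^r\Bigr)^{1/2}.
\end{equation}
\end{proposition}

Both statements are proved in Section~\ref{proof}.

\begin{remark}
Conditions \eqref{loglog} and \eqref{bal} serve only to make $u$ and $v$ tend to $0$
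for fixed $\theta$. Under \eqref{weak} we eventually have
$a^2n\le2(n/m)\log(p^{-1})+2\log(q^{-1})$, and symmetrically for $a^2m$. Hence
Theorem~\ref{TL} remains true when \eqref{bal} is relaxed to
\[
\log(1+n/m)=o\bigl(\log(p^{-1})\bigr),\qquad
\log(1+m/n)=o\bigl(\log(q^{-1})\bigr).
\]
This allows, for instance, $N=M=n^3$ and $m\sim n\log n$, where \eqref{bal} fails.
\end{remark}

Proposition~\ref{P} also gives the speed at which the risk tends to $1$. For square
matrices and submatrices, with $N$ a fixed power of $n$, this order was found by
Goswami and Mukherjee \cite{GM}.

\begin{corollary}\label{rate}
If the assumptions of Theorem~\ref{TL} hold and $a\to0$, then
\[
\bigl((2\pi)^{-1/2}+o(1)\bigr)\sqrt\lambda\le1-\gamma_{nm,a}
\le\bigl(2+o(1)\bigr)\sqrt\lambda.
\]
\end{corollary}

See Appendix~\ref{AR} for the proof.

\section{Extensions}\label{ext}

Now let the entries be independent with law $Q_0$ under the null hypothesis. Under
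the alternative, the entries in some $C\in\CC_{nm}$ have instead a law $Q_1$ with
density $f=dQ_1/dQ_0$. Both laws may depend on $N$ and $M$.

\begin{theorem}\label{TE}
Let $b=b_{NM}>0$ be such that, for each fixed $t\in(0,1]$,
\begin{equation}\label{renyi}
\log\int f^{1+t}\,dQ_0\le\bigl(1+o(1)\bigr)\frac{t(1+t)b^2}2.
\end{equation}
If the assumptions of Theorem~\ref{TL} hold with $b$ in place of $a$, then its
conclusions hold for this testing problem. When $a\to0$, condition \eqref{renyi} is
met in the following two models.
\begin{itemize}
\item[\rm(i)] \emph{Exponential family.} The laws $Q_0$ and $Q_1$ have densities
$e^{sy-\kappa(s)}$ with respect to a fixed measure, with $s=s^0$ and $s=s^0+a$
respectively. The point $s^0$ is interior to the parameter set and
$\kappa''(s^0)=1$. Here $b=a$.
\item[\rm(ii)] \emph{Two-sided alternative.} $Q_0=\CN(0,1)$ and
$Q_1=\frac12\CN(a,1)+\frac12\CN(-a,1)$. Here $b^2=a^4/2$.
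\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{AE}. Model (ii) is a mixture of Gaussian alternatives
with $|s_{ij}|=a$ on $C$, so its lower bounds apply to the alternative
$|s_{ij}|\ge a$ on $C$. Theorem~\ref{TE} therefore contains the lower bounds of
Theorems~4.2 and~4.3 of \cite{BI}. Those theorems assume $\Lambda=o(nm)$, which
forces $a\to0$ below the boundary.

\section{Proof of the lower bounds}\label{proof}

Sections~\ref{S1}--\ref{S3} bound a fractional moment of the likelihood ratio
under \eqref{hyp}. Section~\ref{S4} deduces Proposition~\ref{P} and
Theorem~\ref{TL}.

\subsection{Prior and fractional moment of the likelihood ratio}\label{S1}

For $C\in\CC_{nm}$, let $P_C$ be the law of the data when the mean is $a$ on $C$
and $0$ elsewhere. Let $P_\pi$ be the average of these $G_{nm}$ laws. For a set $V$
of entries, put $L_V=\prod_{(i,j)\in V}e^{aY_{ij}-a^2/2}$. Then
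\[
L_\pi=\frac{dP_\pi}{dP_0}=\frac1{G_{nm}}\sum_{C'\in\CC_{nm}}L_{C'}.
\]

Fix $C=A\times B$, and let $A'\times B'$ be uniformly distributed on $\CC_{nm}$, so
that $A'$ and $B'$ are independent. For $I\subset A$ and $J\subset B$ we always
write $k=\#(I)$ and $l=\#(J)$, and we set
\[
w_{IJ}=\Pr(A\cap A'=I,\ B\cap B'=J).
\]
Call the overlap $(I,J)$ \emph{thin} if $\min(k,l)\le a^{-2}$, and \emph{thick}
otherwise, that is, if $k,l\ge r$.

Under $P_C$, the entries outside $C$ have their null law and are independent of the
entries in $C$. Each of them contributes a factor of mean $1$ to $L_{C'}$, whence
\[
E_C\bigl(L_\pi\mid Y_{ij},\,(i,j)\in C\bigr)
=\frac1{G_{nm}}\sum_{C'\in\CC_{nm}}L_{C\cap C'}=\sum_{I,J}w_{IJ}L_{I\times J}.
\]
Moreover, $\log L_{I\times J}$ has law $\CN(a^2kl/2,\,a^2kl)$ under $P_C$, so
\begin{equation}\label{mom}
E_CL_{I\times J}^t=e^{t(1+t)a^2kl/2}.
\end{equation}
We apply the conditional Jensen inequality, then
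$(x+y)^\theta\le x^\theta+y^\theta$, and then Jensen's inequality to the thin part:
\begin{equation}\label{key}
\begin{split}
E_CL_\pi^\theta&\le E_C\Bigl(\sum_{I,J}w_{IJ}L_{I\times J}\Bigr)^\theta\\
&\le E_C\Bigl(\sum_{\rm thin}w_{IJ}L_{I\times J}\Bigr)^\theta
+\sum_{\rm thick}w_{IJ}^\theta\,E_CL_{I\times J}^\theta
\ \le\ \Sigma_1^\theta+\Sigma_2.
\end{split}
\end{equation}
Here, by \eqref{mom} with $t=1$ and $t=\theta$,
\[
\Sigma_1=\sum_{\rm thin}w_{IJ}\,e^{a^2kl},\qquad
\Sigma_2=\sum_{\rm thick}\bigl(w_{IJ}\,e^{(1+\theta)a^2kl/2}\bigr)^\theta.
\]
The factor $(1+\theta)/2$ in $\Sigma_2$, where a second moment would have $1$, is
what produces the sharp constant. Both sums are estimated by means of
\begin{equation}\label{incl}
\Pr(I\subset A')=\prod_{i=0}^{k-1}\frac{n-i}{N-i}\le p^k,\qquad
\Pr(J\subset B')\le q^l.
\end{equation}

\subsection{Evaluation of $\Sigma_1$}\label{S2}

Let $X_1=\#(A\cap A')$ and $X_2=\#(B\cap B')$. For $0\le s\le1$ we have
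$e^s\le1+2s$, so the binomial expansion and \eqref{incl} give
\begin{equation}\label{mgf}
Ee^{sX_1}\le\sum_{I\subset A}(2s)^k\Pr(I\subset A')\le(1+2sp)^n\le e^{2nps},
\qquad\mbox{and likewise}\quad Ee^{sX_2}\le e^{2mqs}.
\end{equation}
Use this first for $X_2$, given $X_1$, with $s=a^2X_1$. Then use it for $X_1$ with
$s=2a^2mq\le v\le1$. We get
\[
E\bigl[(e^{a^2X_1X_2}-1)\ind_{a^2X_1\le1}\bigr]
\le E\bigl[e^{2a^2mqX_1}-1\bigr]\le e^{4\lambda}-1.
\]
The same bound holds with $\ind_{a^2X_2\le1}$. Every thin overlap is counted by one
of the two indicators, and the weights $w_{IJ}$ sum to $1$. Hence
\begin{equation}\label{B1}
\Sigma_1\le1+2(e^{4\lambda}-1).
\end{equation}

\subsection{Evaluation of $\Sigma_2$}\label{S3}

Since $k\le n$ and $l\le m$, the first condition in \eqref{hyp} gives
\begin{equation}\label{energy}
\frac{(1+\theta)a^2kl}2\le(1-\theta)\frac{kl}{nm}\Lambda
\le(1-\theta)\bigl(k\log(p^{-1})+l\log(q^{-1})\bigr).
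\end{equation}
Also $w_{IJ}\le p^kq^l$ by \eqref{incl}. Each term of $\Sigma_2$ is therefore at
most $(p^kq^l)^{\theta^2}$. For $k>a^{-2}$, the number of sets $I$ of size $k$ is
$\binom nk\le(en/k)^k\le(ea^2n)^k$, and similarly for $J$. As $u,v\le1/2$,
\begin{equation}\label{B2}
\Sigma_2\le\sum_{k,l\ge r}u^kv^l\le4(uv)^r.
\end{equation}

\subsection{Conclusion}\label{S4}

\begin{proof}[Proof of Proposition~\ref{P}]
For $x>0$ we have $\log x\le(x^\theta-1)/\theta\le x-1$. Thus \eqref{key},
\eqref{B1} and \eqref{B2} yield, for every $C$,
\[
E_C\log L_\pi\le\frac{\Sigma_1^\theta-1+\Sigma_2}\theta
\le\Sigma_1-1+\frac{\Sigma_2}\theta\le2\varepsilon^2.
\]
Averaging over $C$, the Kullback--Leibler divergence $E_\pi\log L_\pi$ is at most
$2\varepsilon^2$. Pinsker's inequality \cite[Lemma~2.5]{Tsy} states that
$|E_\pi\psi-E_0\psi|\le(\frac12E_\pi\log L_\pi)^{1/2}$ for every test $\psi$.
Consequently
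\[
\gamma_{nm,a}(\psi)\ge E_0\psi+E_\pi(1-\psi)\ge1-\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TL}]
By \eqref{weak}, we can fix $\theta\in(0,1)$ such that the first condition in
\eqref{hyp} holds eventually. Then $a^2n\le2\Lambda/m=O(\log(q^{-1}))$ by
\eqref{bal}, and symmetrically $a^2m=O(\log(p^{-1}))$. So \eqref{loglog} gives
\begin{equation}\label{uv}
u\le p^{\theta^2-o(1)}\to0,\qquad v\le q^{\theta^2-o(1)}\to0.
\end{equation}
Proposition~\ref{P} applies, and $\varepsilon\to0$ because $\lambda\to0$ and
$r\ge1$. We obtain $\gamma_{nm,a}\ge1-o(1)$ and
$\beta_{nm,a,\alpha}\ge\gamma_{nm,a}-\alpha\ge1-\alpha-o(1)$. The constant test
$\psi\equiv\alpha$ shows that $\gamma_{nm,a}\le1$ and
$\beta_{nm,a,\alpha}\le1-\alpha$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{TU}}\label{AU}

Let $\Phi$ be the standard Gaussian distribution function. The union bound and
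$\Phi(-x)\le e^{-x^2/2}/x$ give
\[
\alpha(\psi^*)\le\Phi(-H)+G_{nm}\Phi(-T_{nm})\le\Phi(-H)+1/T_{nm}\to0.
\]
Under an alternative supported by $C$, the statistic $t_{\rm lin}$ and the
normalized sum over $C$ are Gaussian with variance $1$. Their means are at least
$\sqrt\lambda$ and $a\sqrt{nm}$, respectively. Hence
\[
\beta_{nm,a}(\psi^*)\le\min\bigl\{\Phi(H-\sqrt\lambda),\ \Phi(T_{nm}-a\sqrt{nm})\bigr\}.
\]
The first term tends to $0$ in case (i). The second does in case (ii), because
$\Lambda\to\infty$ and $G_{nm}\le(e/p)^n(e/q)^m$, which gives
$T_{nm}^2\le2(\Lambda+n+m)=(2+o(1))\Lambda$. \qed

\subsection{Proof of Corollary~\ref{rate}}\label{AR}

The test $\ind_{t_{\rm lin}>\sqrt\lambda/2}$ has risk at most
$2\Phi(-\sqrt\lambda/2)$, which gives the first inequality. For the second, fix
$\theta$ as in the proof of Theorem~\ref{TL}. Since $r\to\infty$, \eqref{uv} shows
that $(uv)^{r-1}\le pq$ eventually. Also $uv\le e^2a^4nm$. Therefore
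$(uv)^r\le e^2a^2\lambda=o(\lambda)$, and \eqref{eps} becomes
$\varepsilon^2=(4+o(1))\lambda$. \qed

\subsection{Proof of Theorem~\ref{TE}}\label{AE}

Fix $\eta>0$ so small that \eqref{weak} holds with $(1+\eta)b$ in place of $a$.
Make this substitution throughout Section~\ref{proof}, and put
$L_V=\prod_{(i,j)\in V}f(Y_{ij})$. The Gaussian law entered that section only
through \eqref{mom}, used as an upper bound at the two fixed values $t=\theta$ and
$t=1$. Now $E_CL_{I\times J}^t=(\int f^{1+t}\,dQ_0)^{kl}$, so by \eqref{renyi}
these upper bounds eventually hold for all $k$ and $l$. This proves the first
assertion.

In model (i), Taylor's formula gives
\[
\log\int f^{1+t}\,dQ_0
=\kappa\bigl(s^0+(1+t)a\bigr)-(1+t)\kappa(s^0+a)+t\kappa(s^0)
=\frac{t(1+t)a^2}2+o(a^2).
\]

In model (ii), $f(y)=e^{-a^2/2}\cosh(ay)$ and $\int(f-1)^2\,dQ_0=\cosh(a^2)-1$.
Taylor's formula in $a$ gives $|f(y)-1|\le a^2(1+|y|)^2e^{|y|}$ for $a\le1$, so
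$\int|f-1|^3\,dQ_0=O(a^6)$. Uniformly in $x\ge-1$,
\[
(1+x)^{1+t}=1+(1+t)x+\tfrac12t(1+t)x^2+O(|x|^3).
\]
Taking $x=f-1$ and integrating, we find
$\int f^{1+t}\,dQ_0=1+t(1+t)a^4/4+O(a^6)$. This gives \eqref{renyi} with
$b^2=a^4/2$. \qed

\end{document}
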